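\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathcal{R}}
\newcommand\U{\mathcal{U}}
\newcommand\pat{\mathsf{pat}}
\newcommand\std{\mathsf{std}}
\newcommand\eps{\varepsilon}
\newcommand\red{\twoheadrightarrow}
\newcommand\size[1]{\lVert #1\rVert}
\newcommand\ins[2]{#1\langle #2\rangle}

\title{Standardisation and Equivalence of Infinitary Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Equivalence of finite reductions can be defined by permutation, by
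standardisation, by labelling or by projection, and these definitions
agree. We establish the corresponding theory for strongly convergent
transfinite reductions, as asked for by Ketema and Simonsen. In every
left-linear, fully-extended infinitary combinatory reduction system,
each reduction is permutation equivalent to exactly one standard
reduction, and its equivalence class is determined by its labelled
target. This covers all left-linear first-order systems with finite
left-hand sides as well as the infinitary $\lambda$-calculus. We
further show that reachability between labelled terms is a closed
partial order. For orthogonal systems it follows that tiling diagrams
are pushouts, so that permutation equivalence and projection
equivalence agree whenever the projections exist.
\end{abstract}

\section*{Introduction}

Two reductions are \emph{permutation equivalent} if they do the same
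work in a different order. This notion is due to L\'evy~\cite{levy}
and underlies the theories of needed and of optimal reduction. Much of
its usefulness comes from its several descriptions: equivalent
reductions have the same \emph{standard} form, they have the same
\emph{labelled} target, and their \emph{projections} over each other
are empty. For finite reductions this theory has been developed for
first-order systems \cite{huetlevy,boudol}, \cite[Ch.~8]{terese}, for
higher-order systems \cite{klop,bruggink}, and axiomatically
\cite{mellies}.

\emph{Infinitary rewriting} \cite{kksv95,kksv97,ks11} admits infinite
terms and reductions of transfinite length. Here only parts of the
theory are available. Kennaway et al.~\cite{kksv95} define equivalence
by projection for orthogonal first-order systems. Ketema~\cite{ketema}
gives a standardisation theorem for left-linear first-order systems,
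and Endrullis and Polonsky~\cite{ep} give one for the infinitary
$\lambda$-calculus. These theorems concern the existence of a standard
reduction with a given source and target. Endrullis et
al.~\cite{ehhps} find canonical representatives modulo permutation of
\emph{parallel} steps. The recent generic treatment by Cerda and
Saurin~\cite{cs} concerns compression to length $\omega$.

Ketema and Simonsen~\cite[Sect.~6]{ks10} left it as an open problem to
give a full account of standardisation and equivalence of infinitary
reductions. For first-order systems, Lombardi, R\'ios and de
Vrijer~\cite{lrv14} subsequently axiomatised permutation equivalence
and proved compression modulo this equivalence. Their work on
projections~\cite{lrv16} treats a special case of one step against a
reduction and names standardisation as its goal.

In this paper, we solve the problem for all left-linear,
fully-extended infinitary combinatory reduction systems. Every
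equivalence class contains exactly one standard reduction and is
determined by its labelled target (Theorems~\ref{thm:std}
and~\ref{thm:equiv}). The rules may overlap, collapse, bind variables
and have infinite right-hand sides. The proof also applies to the
calculus of Lombardi et al.\ (Theorem~\ref{thm:pt}). For orthogonal
systems we add the descriptions by residuals and by projections
(Theorems~\ref{thm:res} and~\ref{thm:tiling}).

We use a variant of L\'evy's labels. The idea of recovering a standard
reduction from a labelled target is known from the finite theory
\cite{levy}, \cite[Ch.~8]{terese}. What makes it work here is that
strong convergence keeps each individual label finite. The size of a
label thus serves as an induction measure, however long the reduction
and however its steps are copied and nested. The same finiteness shows
that reachability between labelled terms is topologically closed
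(Theorem~\ref{thm:closed}), which is false for unlabelled terms. This
takes care of the limit cases in the theory of projections.

\section{Preliminaries}

We recall infinitary combinatory reduction systems
(iCRSs)~\cite{ks11}. First-order systems are the special case without
abstractions and with nullary meta-variables only.

\subsection{Terms}

A \emph{term} is a finite or infinite tree built from function symbols
of finite arity, unary abstractions $[x]$, and variables. We write
$f(t_1,\dots,t_n)$ for a term of any of these three forms. Terms are
taken modulo renaming of bound variables. We assume uncountably many
variables, so that a fresh name can be fixed whenever we descend below
a binder.

Positions are ordered by the prefix order $\le$. The root is $\eps$,
the \emph{depth} of a position is its length, and $t|_p$ is the
subterm at $p$. The \emph{level order} compares positions first by
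depth and then lexicographically. It enumerates the positions of a
term in a sequence of length at most $\omega$, in which each position
comes after its proper prefixes. We write $s=_k t$ if $s$ and $t$
agree at all positions of depth less than $k$. These relations define
the usual complete ultrametric on terms.

\subsection{Rewriting Systems}

\emph{Meta-terms} may also contain meta-variables $Z(t_1,\dots,t_n)$.
A \emph{rule} $\rho\colon l\to r$ consists of two meta-terms without
free variables. The left-hand side $l$ is finite, has a function
symbol at its root, and applies its meta-variables to distinct bound
variables. Every meta-variable of $r$ occurs in $l$. Moreover, $r$ has
the \emph{finite chains property}: it has no infinite downward path
consisting of meta-variables only.

A \emph{valuation} $\theta$ assigns to each $Z$ a list of parameters
$x_1,\dots,x_n$ and a \emph{body} $t_Z$. It acts on meta-terms,
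avoiding capture, by
\[
Z(r_1,\dots,r_n)\theta=t_Z[x_1:=r_1\theta,\dots,x_n:=r_n\theta].
\]
The root of this term is the root of $t_Z$, unless $t_Z=x_i$, in which
case it is the root of $r_i\theta$. By the finite chains property this
recursion stops. Hence $r\theta$ is well defined, and each of its
nodes is determined by a finite part of $\theta$.

A \emph{step} with position $p$ and rule $\rho$ replaces a subterm
$l\theta$ at $p$ by $r\theta$. We identify redexes with steps, and
write $\rho$ also for a root step with this rule. The \emph{pattern}
$\pat(\rho)$ is the set of positions of $l$ that are not at or below a
meta-variable. We put $\pat^+(\rho)=\pat(\rho)\setminus\{\eps\}$.

Throughout the paper, $\R$ is a set of rules that are
\emph{left-linear} and \emph{fully-extended}. That is, no
meta-variable occurs twice in a left-hand side, and each is applied
there to all variables in whose scope it lies. We use these hypotheses
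in the following form.

\begin{fact}\label{fact:match}
A term is an instance of $l$ iff it agrees with $l$ on $\pat(\rho)$.
In that case, the body of each meta-variable is the subterm at the
position of that meta-variable.
\end{fact}

\subsection{Reductions}

By a \emph{reduction} $S\colon s\red t$ we always mean a
\emph{strongly convergent} one. This is an ordinal-indexed sequence of
consecutive steps such that, at each limit ordinal up to and including
its length, the terms converge to the term at that ordinal and the
depths of the steps tend to infinity. Thus only finitely many steps
occur at each depth. We call $S$ \emph{$k$-deep} if all its steps have
depth at least $k$.

Reductions can be placed in a context, and terms can be substituted
for their free variables. We write $S;T$ for concatenation. An
infinite concatenation $S_0;S_1;\cdots$ is a reduction provided that,
for each $k$, almost all $S_i$ are $k$-deep. If $p$ is a position of
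$s$ and $S$ has no step strictly above $p$, then the steps at or below
$p$ form a reduction $S|_p\colon s|_p\red t|_p$.

\section{Permutations and Standard Reductions}

\subsection{Permutation Equivalence}

In order to move a root step in front of reductions in its arguments,
we have to say how those reductions are performed in the contractum.

Let $\rho\colon l\to r$ be a rule and let $U=(U_Z\colon t_Z\red t'_Z)$
be a family of reductions between the bodies of two valuations
$\theta$ and $\theta'$. We write $\ins lU\colon l\theta\red l\theta'$
for the reduction that performs the $U_Z$ from left to right.

For the right-hand side, define the \emph{rank} of a meta-variable
occurrence in $r$ as the number of such occurrences strictly above it.
Let $r_k$ be the instance of $r$ that uses $\theta'$ for the
occurrences of rank less than $k$ and $\theta$ for the others. The
copies of the occurrences of rank $k$ lie at pairwise disjoint
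positions of $r_k$, and each is a substitution instance of some $t_Z$.
Performing the corresponding instances of the $U_Z$, in the level
order of these positions, gives a reduction $r_k\red r_{k+1}$. Let
$\ins rU$ be the concatenation of these reductions for $k<\omega$.

\begin{lemma}[reductions in a contractum]\label{lem:rhs}
$\ins rU$ is a reduction from $r\theta$ to $r\theta'$.
\end{lemma}
\begin{proof}
Fix $d$. By K\H{o}nig's lemma and the finite chains property, only
finitely many positions of $r$ have fewer than $d$ function symbols
and abstractions above them. Hence, for large $k$, all copies of
occurrences of rank $k$ lie at depth at least $d$ in $r_k$. Then
$r_k\red r_{k+1}$ is $d$-deep and $r_k=_d r\theta'$.
\end{proof}

The next definition adapts the equations and the limit rule of
Lombardi et al.~\cite{lrv14} to reductions in an iCRS. We return to
their original formulation in Section~\ref{sec:pt}.

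\begin{definition}[permutation equivalence]
Let $\approx_1$ be the least equivalence relation on reductions that
is closed under contexts and binary concatenation and satisfies the
following.
\begin{description}
\item[(Par)] If $S$ starts in $f(s_1,\dots,s_n)$ and has no root step,
then it is equivalent to the reduction that performs
$S|_1,\dots,S|_n$ in this order.
\item[(Swap)] $\ins lU;\rho\approx_1\rho;\ins rU$ for every rule
$\rho\colon l\to r$ and every family $U$ as above.
\end{description}
\emph{Permutation equivalence} $\approx$ is the least equivalence
relation that contains $\approx_1$, is closed under contexts and under
binary and infinite concatenation, and satisfies
\begin{description}
\item[(Lim)] If for every $k$ there are a reduction $X$ and $k$-deep
reductions $S',T'$ with $S\approx X;S'$ and $T\approx X;T'$, then
$S\approx T$.
\end{description}
\end{definition}

\begin{lemma}[disjoint steps]\label{lem:par}
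Let $\Pi$ be a finite prefix-closed set of positions of $s$, and let
$S,T$ be reductions from $s$ without steps at positions in $\Pi$. If
$S|_q=T|_q$ for every minimal position $q$ of $s$ outside $\Pi$, then
$S\approx_1T$.
\end{lemma}
\begin{proof}
We use induction on the size of $\Pi$. If $\Pi$ is empty, then $S=T$.
Otherwise, apply (Par) to both reductions and the induction hypothesis
to each argument.
\end{proof}

\subsection{Standard Reductions}

A standard reduction works from the outside in, except that it may
reduce inside a term in order to create the pattern of the next redex.
Our definition is in the spirit of Ketema's parallel standard
reductions~\cite{ketema}. It also fixes the order of parallel steps.

\begin{definition}[standard reduction]
A \emph{sweep} over a set $\Pi$ of positions consists of one head
reduction $H_p$ of the subterm at $p$ for each $p\in\Pi$, performed in
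level order. Head reductions are defined inductively:
\begin{enumerate}[(i)]
\item A \emph{block} is a sweep over $\pat^+(\rho)$ followed by the
root step $\rho$, for some rule $\rho$.
\item A \emph{head reduction} is a finite, possibly empty,
concatenation of blocks.
\end{enumerate}
A reduction is \emph{standard} if it is a sweep over the set of all
positions of its target.
\end{definition}

Head reductions are finite, so standard reductions have length at most
$\omega$. Whether a reduction is a sweep over $\Pi$ depends only on
its sequence of positions and rules. Note also that in a sweep no step
after $H_p$ takes place at or above $p$.

\section{Labelled Terms}

We now let each step leave a marker on top of its contractum. The
marker records the rule together with all markers that the step has
consumed.

\begin{definition}[labelled terms]
The set of \emph{markers} is the least set that contains a symbol
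$\bullet$ and all pairs $(\rho,w)$, where $\rho$ is a rule and $w$
assigns a finite word of markers to each $p\in\pat^+(\rho)$. Sizes are
given by
\[
\size\bullet=1,\qquad
\size{(\rho,w)}=1+\sum_{p\in\pat^+(\rho)}\size{w(p)},
\]
where the size of a word is the sum of the sizes of its letters.

We regard markers as new unary function symbols. A \emph{labelled
term} $a$ is a term over the extended signature that has no infinite
downward path consisting of markers only. If deleting the markers
yields $s$, then $a$ is a \emph{labelling} of $s$. Positions and
depths in $a$ are taken to be those of $s$. The \emph{label} $a(p)$ is
the word of markers immediately above the node at $p$, read downwards.
The subterm $a|_p$ includes this label.

The system $\R^\sharp$ has the rule $l^w\to m(r)$ for each marker
$m=(\rho,w)$ with $\rho\colon l\to r$. Here $l^w$ is obtained from $l$
by inserting $w(p)$ above each $p\in\pat^+(\rho)$.
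\end{definition}

Every term is a labelling of itself. The marker $\bullet$ will only be
needed in Section~\ref{sec:proj}. For labelled terms, $a=_kb$ means
that $a$ and $b$ have the same nodes \emph{and labels} at all depths
less than $k$. This is again a complete ultrametric, and limits of
labelled terms refer to it.

\begin{lemma}[lifting steps]\label{lem:lift}
Let $u$ be a step from $s$ with position $p$ and rule $\rho$, and let
$a$ be a labelling of $s$. Exactly one $\R^\sharp$-step from $a$
becomes $u$ when markers are deleted. Its result $a\cdot u$ is a
labelled term with the following properties.
\begin{enumerate}[(i)]
\item Nodes and labels at positions $q\not\ge p$ are unchanged.
\item The label $(a\cdot u)(p)$ begins with $a(p)\,m$, where
$m=(\rho,w)$ and $w(q)=a(pq)$.
\item For fixed $p$ and $\rho$, the labelled terms to which the step
applies form an open and closed set, on which $a\mapsto a\cdot u$ is
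continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
By Fact~\ref{fact:match}, $a|_p$ has the form $a(p)\,l^w\theta$ for
unique $w$ and $\theta$. The labels at the positions of the
meta-variables belong to the bodies of $\theta$. The step replaces
this subterm by $a(p)\,m(r\theta)$, which gives (i) and (ii). By the
finite chains property, each node of $r\theta$, together with its
label, is computed from finitely many nodes and labels of $\theta$.
Hence all labels are finite and the result depends continuously on
$a$. Applicability depends only on nodes of bounded depth, by
Fact~\ref{fact:match}.
\end{proof}

For a reduction $S$ from $s$ we define $a\cdot S$ by lifting its steps
in turn and taking limits. The limits exist by
Lemma~\ref{lem:lift}(i) and strong convergence. The lifted sequence is
a reduction in $\R^\sharp$. The following observations are immediate,
and we use them freely:
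\begin{itemize}
\item $a\cdot(S;T)=(a\cdot S)\cdot T$.
\item If $S$ is $k$-deep, then $a\cdot S=_ka$.
\item If $S$ has no step strictly above $p$, then
$(a\cdot S)|_p=a|_p\cdot S|_p$, and $a(p)$ is a prefix of
$(a\cdot S)(p)$. It is a proper prefix iff $S$ has a step at $p$.
\end{itemize}

\begin{example}
Take the rules $\mu\colon f(Z)\to g(Z,f(Z))$ and $\nu\colon c\to d$.
From $f(c)$ we may apply $\nu$ once and then $\mu$ infinitely often.
We may also apply $\mu$ infinitely often and then $\nu$ to every copy
of $c$, which takes $\omega+\omega$ steps. Both reductions have the
labelled target $b=\mu\,g(\nu\,d,b)$, where we omit the empty
assignments $w$. So does the standard reduction that alternates
between $\mu$ and $\nu$. In contrast, the two steps from $h(h(c))$ to
$h(c)$ by the rule $\iota\colon h(Z)\to Z$ have the different labelled
targets $\iota\,h(c)$ and $h(\iota\,c)$.
\end{example}

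\begin{proposition}[invariance]\label{prop:sound}
If $S\approx T$, then $a\cdot S=a\cdot T$ for every labelling $a$ of
their source.
\end{proposition}
\begin{proof}
The conclusion defines an equivalence relation that is closed under
contexts and concatenation. For infinite concatenations, this holds
because the labelled target is the limit of the labelled targets of
the finite parts. The relation satisfies (Par), since
$(a\cdot S)|_i=a|_i\cdot S|_i$. It satisfies (Lim), since the premises
give $a\cdot S=_ka\cdot X=_ka\cdot T$ for every $k$.

For (Swap), write $a=v\,l^w\theta$ and $m=(\rho,w)$. Let $\theta'$ be
obtained by lifting each $U_Z$ to the labelled body of $Z$ in
$\theta$. The reduction $\ins lU$ leaves $v$ and $w$ unchanged. Hence
\[
a\cdot(\ins lU;\rho)=(v\,l^w\theta')\cdot\rho=v\,m(r\theta').
\]
On the other side, $a\cdot\rho=v\,m(r\theta)$. Apply the construction
of Lemma~\ref{lem:rhs} to the lifted reductions, visiting the copies
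in the same order as before. This yields an $\R^\sharp$-reduction
$v\,m(r\theta)\red v\,m(r\theta')$ that becomes $\ins rU$ when markers
are deleted. By uniqueness of lifted steps and of limits, it is the
lift of $\ins rU$.
\end{proof}

\section{Standardisation}

\subsection{Uniqueness}

A sweep can be read off from the labels that it produces. We need this
for sources that already carry arbitrary labels.

\begin{lemma}[decoding]\label{lem:decode}
Let $a$ be a labelling of $s$.
\begin{enumerate}[(i)]
\item If $H,H'$ are head reductions from $s$ with
$(a\cdot H)(\eps)=(a\cdot H')(\eps)$, then $H=H'$.
\item Let $X,X'$ be sweeps from $s$ over a set $\Pi$ of positions of
both targets. If $a\cdot X$ and $a\cdot X'$ have the same labels on
$\Pi$, then $X=X'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that (ii) holds for $X$ whenever (i) holds for the head
reductions $H_p$ that constitute $X$. Suppose that the constituents of
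$X$ and $X'$ agree before $p$. Then $H_p$ and $H'_p$ start from the
same labelled subterm. They also produce the same label at $p$,
because no later step is at or above $p$. Hence $H_p=H'_p$ by (i).
Induction along the level order gives $X=X'$.

We now prove (i) by induction on the number of steps of $H$. A head
reduction leaves the root label unchanged iff it is empty, so we may
assume that $H$ and $H'$ are both non-empty. Let $B,B'$ be their first
blocks. In the common final root label, the letter following $a(\eps)$
is the marker produced by the last step of $B$, and also the marker
produced by the last step of $B'$. Call it $(\rho,w)$. Then both
blocks consist of a sweep over $\pat^+(\rho)$ that produces the labels
$w$, followed by $\rho$. The constituents of the sweep in $B$ are
shorter than $H$. Thus $B=B'$ by the induction hypothesis and the
first paragraph. The remaining parts of $H$ and $H'$ agree by the
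induction hypothesis, applied to $a\cdot B$.
\end{proof}

\subsection{Existence}

An application of (Swap) can replace a single step by infinitely many
nested ones, so we cannot argue by induction on the length of a
reduction. Its labelled target, however, stays the same.

\begin{lemma}[factorisation]\label{lem:factor}
Let $S\colon s\red t$.
\begin{enumerate}[(i)]
\item $S\approx_1H;I$ for a head reduction $H$ and a reduction $I$
without root steps.
\item For each finite prefix-closed set $\Pi$ of positions of $t$, we
have $S\approx_1X;J$ for a sweep $X$ over $\Pi$ and a reduction $J$
without steps at positions in $\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $N\in\mathbb N$, consider the following statements about all
reductions $S$ and all labellings $a$ of their source.
\begin{description}
\item[$(A_N)$] If $\size{(a\cdot S)(\eps)}-\size{a(\eps)}\le N$, then
(i) holds for $S$.
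\item[$(B_N)$] If $S$ has no root step and $\size{(a\cdot S)(p)}\le N$
for all $p\in\Pi\setminus\{\eps\}$, then (ii) holds for $S$ and $\Pi$,
with an empty head reduction at the root.
\end{description}
Since labels are finite, the statements $(A_N)$ together give (i).
Part (ii) then follows by applying a suitable $(B_N)$ to $I$.

We first show that $(A_N)$ implies $(B_N)$. The case of empty $\Pi$ is
trivial, so let $\eps=p_0,\dots,p_n$ enumerate $\Pi$ in level order.
We construct factorisations $S\approx_1X_i;J_i$, where $X_i$ is a
sweep over $\Pi_i=\{p_0,\dots,p_i\}$ and $J_i$ has no step at a
position in $\Pi_i$. Take $X_0$ empty and $J_0=S$. Given $X_i$ and
$J_i$, let $p=p_{i+1}$. This is a minimal position outside $\Pi_i$. By
Lemma~\ref{lem:par}, we may assume that $J_i$ first performs $J_i|_p$
and afterwards only steps disjoint from $p$.
Proposition~\ref{prop:sound} gives
\[
(a\cdot X_i)|_p\cdot J_i|_p=(a\cdot S)|_p ,
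\]
and the root label of this term has size at most $N$. Hence
$J_i|_p\approx_1H;I$ by $(A_N)$. Let $X_{i+1}$ be $X_i$ followed by
$H$ at $p$. Let $J_{i+1}$ be $I$ at $p$ followed by the remaining
steps of $J_i$. The steps coming from $I$ are strictly below $p$, so
$J_{i+1}$ has no step at a position in $\Pi_{i+1}$.

We now prove $(A_N)$ by induction on $N$. If $S$ has no root step,
there is nothing to do. Otherwise, write $S=S_0;\rho;S_1$, where
$\rho\colon l\to r$ is the first root step. Let $(\rho,w)$ be the
marker that it produces. This marker follows $a(\eps)$ in the final
root label, so its size is at most $N$. Thus $N\ge1$, and
\[
\size{(a\cdot S_0)(p)}=\size{w(p)}\le N-1
\qquad\text{for all }p\in\pat^+(\rho).
\]
By $(B_{N-1})$, we have $S_0\approx_1X;J$, where $X$ is a sweep over
$\pat^+(\rho)$ and $J$ has no step at a position in $\pat(\rho)$. The
target of $J$ is an instance of $l$. By Fact~\ref{fact:match}, so is
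its source. Lemma~\ref{lem:par} therefore gives $J\approx_1\ins lU$
for some family $U$, and (Swap) yields
\[
S\approx_1X;\ins lU;\rho;S_1\approx_1B;S',
\qquad\text{where }B=X;\rho\text{ and }S'=\ins rU;S_1 .
\]
Here $B$ is a block. The labelled term $a'=a\cdot B$ satisfies
$\size{a'(\eps)}>\size{a(\eps)}$, and $a'\cdot S'=a\cdot S$ by
Proposition~\ref{prop:sound}. Hence $(A_{N-1})$ applies to $S'$ and
$a'$, giving $S'\approx_1H;I$. As $B;H$ is a head reduction, we are
done.
\end{proof}

\begin{theorem}[standardisation]\label{thm:std}
Every reduction $S$ is permutation equivalent to exactly one standard
reduction $\std(S)$. Moreover, let $X_k$ be the finite initial part of
$\std(S)$ that sweeps the positions of depth less than $k$. Then
$S\approx_1X_k;J_k$ for some $k$-deep reduction $J_k$.
\end{theorem}
\begin{proof}
Let $S\colon s\red t$. Lemma~\ref{lem:factor}(ii), applied to the
positions of $t$ of depth less than $k$, gives $S\approx_1X_k;J_k$.
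The position of a step of least depth in $J_k$ is a position of $t$.
Hence $J_k$ is $k$-deep, and $s\cdot X_k=_ks\cdot S$ by
Proposition~\ref{prop:sound}.

By Lemma~\ref{lem:decode}(ii), $X_k$ is the part of $X_{k+1}$ that
sweeps the depths less than $k$. The rest of $X_{k+1}$ is $k$-deep.
Thus the union $X$ of the $X_k$ is a reduction with target $t$, it is
standard, and it consists of $X_k$ followed by a $k$-deep reduction.
Now (Lim) gives $S\approx X$. Any standard reduction equivalent to $S$
has the labelled target $s\cdot S$, and therefore equals $X$ by
Lemma~\ref{lem:decode}(ii).
\end{proof}

\begin{theorem}[characterisation of $\approx$]\label{thm:equiv}
For reductions $S,T$ from a term $s$, the following are equivalent.
\begin{enumerate}[(a)]
\item $S\approx T$.
\item $a\cdot S=a\cdot T$ for every labelling $a$ of $s$.
\item $a\cdot S=a\cdot T$ for some labelling $a$ of $s$.
\item $\std(S)=\std(T)$.
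\item For every $k$ there are a finite reduction $X$ and $k$-deep
reductions $S',T'$ with $S\approx_1X;S'$ and $T\approx_1X;T'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:sound} gives (a)$\Rightarrow$(b), and
(b)$\Rightarrow$(c) is trivial. From (c) we obtain
$a\cdot\std(S)=a\cdot\std(T)$, and hence (d) by
Lemma~\ref{lem:decode}(ii). Theorem~\ref{thm:std} gives
(d)$\Rightarrow$(e), and (Lim) gives (e)$\Rightarrow$(a).
\end{proof}

In particular, nested applications of (Lim) are never needed. A single
application, at the end of a derivation, suffices.

\subsection{Proof Terms}\label{sec:pt}

In this subsection, $\R$ is first-order and has finite right-hand
sides. We show that the argument applies to the calculus of Lombardi
et al., as presented in \cite[Sect.~2]{lrv16}.

A \emph{multistep} is a possibly infinite term over the function
symbols and the rule symbols $\rho$, where $\rho$ has one argument for
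each meta-variable of its left-hand side. \emph{Proof terms} are built
inductively from multisteps by function symbols, rule symbols, binary
composition $\psi;\phi$ and infinite composition $\prod_i\psi_i$. We
consider the calculus on \emph{convergent} proof terms, that is, those
that have a target. The relation $\approx_1$ is the congruence, also
with respect to $\prod$, generated by the identity and associativity
laws and by
\begin{gather*}
f(\vec\psi);f(\vec\phi)=f(\psi_1;\phi_1,\dots,\psi_n;\phi_n),\qquad
\textstyle\prod_if(\psi^1_i,\dots,\psi^n_i)=
f(\prod_i\psi^1_i,\dots,\prod_i\psi^n_i),\tag{1}\\
l[\vec\psi];\rho(\vec t\,)=\rho(\vec\psi)=\rho(\vec s\,);r[\vec\psi].
\tag{2}
\end{gather*}
Here $\vec s$ and $\vec t$ are the sources and targets of $\vec\psi$.
The relation $\approx$ additionally admits (Lim) with $\approx_1$ in
its premises. Each reduction of length at most $\omega$ is represented
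by the composition of its steps.

\begin{theorem}[standardisation of proof terms]\label{thm:pt}
Every convergent proof term is permutation equivalent to the
representation of exactly one standard reduction.
\end{theorem}
\begin{proof}
Define the action on labelled terms by
\begin{gather*}
(v\,f(\vec a))\cdot f(\vec\psi)=v\,f(\vec a\cdot\vec\psi),\qquad
(v\,l^w[\vec a])\cdot\rho(\vec\psi)=v\,(\rho,w)\,r[\vec a\cdot\vec\psi],\\
a\cdot(\psi;\phi)=(a\cdot\psi)\cdot\phi,\qquad
\textstyle a\cdot\prod_i\psi_i=\lim_n a\cdot(\psi_0;\cdots;\psi_n).
\end{gather*}
Arguments erased by $r$ are ignored. On a multistep, the first two
equations are read corecursively. They follow the outside-in
computation of its target, so they determine a labelled term. The
action agrees with the earlier one on representations of reductions.
Substituting the definitions shows that it respects the generating
equations. It respects (Lim) as in Proposition~\ref{prop:sound}.
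Uniqueness therefore follows from Lemma~\ref{lem:decode}.

Call a proof term \emph{internal} if it has the form $f(\vec\psi)$. We
claim that each proof term is, modulo $\approx_1$, either internal or
of the form $\psi_0;\rho(\vec t\,);\psi_1$ with $\psi_0$ internal and
$\vec t$ terms. We use induction on its construction. A proof term
starting with a function symbol or a variable is internal. For one
starting with a rule symbol, use the second equation of (2) and an
identity law. For a binary composition, use the induction hypothesis,
associativity and (1). If all factors of an infinite composition are
equivalent to internal ones, use (1). Otherwise, split off the factors
up to and including the first exceptional one and argue as in the
binary case.

We now run the induction of Lemma~\ref{lem:factor}. Read ``without
root steps'' as ``internal''. Read ``without steps at positions in
$\Pi$'' as ``of the form $C[\vec\psi]$'', where $C$ is the context
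formed by the nodes of the target at $\Pi$. Besides invariance of the
action, that proof uses three operations. Isolating the first root
step is the claim just proved. Performing a finite head reduction in
one hole of $C$ before all other activity is an application of (1) and
the identity laws. Finally, (Swap) is (2).

Thus $\psi\approx_1X_k;C_k[\vec\psi_k]$ for each $k$, where $X_k$
sweeps the depths less than $k$ and the holes of $C_k$ have depth $k$.
As in Theorem~\ref{thm:std}, the $X_k$ are initial parts of one
standard reduction $X$, and (Lim) gives $\psi\approx X$.
\end{proof}

\section{Partial Order on Reductions}

We return to arbitrary left-linear, fully-extended systems. For
coinitial reductions, write $S\lesssim T$ if $S;U\approx T$ for some
$U$. For labelled terms, write $a\sqsubseteq b$ if $b=a\cdot U$ for
some $U$. By Theorem~\ref{thm:equiv}, every labelling $a$ of the
source satisfies
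\[
S\lesssim T\iff a\cdot S\sqsubseteq a\cdot T .
\]

\begin{proposition}[cancellation and antisymmetry]\label{prop:cancel}
\leavevmode
\begin{enumerate}[(i)]
\item $S;T\approx S;U$ implies $T\approx U$.
\item $a\cdot U=a$ only if $U$ is empty.
\item $\sqsubseteq$ is a partial order. Hence $S\approx T$ iff
$S\lesssim T$ and $T\lesssim S$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), let $s$ be the source of $S$ and apply
Theorem~\ref{thm:equiv}(c) to the labelling $s\cdot S$. For (ii), note
that a non-empty $U$ properly extends the label at the position of any
of its steps of least depth. If $b=a\cdot U$ and $a=b\cdot V$, then
$U;V$ is empty by (ii). This proves (iii).
\end{proof}

Reachability between unlabelled terms is not preserved by limits. With
the rules $g(Z)\to g(h(Z))$ and $g(Z)\to Z$, the term $g(c)$ reduces
to every $h^n(c)$, but not to $h^\omega$. In this example the root
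labels grow without bound. The next theorem shows that convergence of
the labels removes the obstacle, even if the source varies as well.

\begin{theorem}[$\sqsubseteq$ is closed]\label{thm:closed}
Let $a=\lim_na_n$ and $b=\lim_nb_n$ be limits of labelled terms. If
$a_n\sqsubseteq b_n$ for all $n$, then $a\sqsubseteq b$.
\end{theorem}
\begin{proof}
Call the sequence of positions and rules of a finite reduction its
\emph{shape}. We claim that, for each word $v$, the head reductions
that end with root label $v$ have only finitely many shapes, whatever
their labelled source. We use induction on $\size v$. Such a head
reduction has at most as many blocks as $v$ has letters. Each block
produces a letter $(\rho,w)$ of $v$, and its constituents end with the
root labels $w(p)$. These are smaller than $v$, which proves the
claim.

Fix $k$, and let $\Pi$ be the set of positions of $b$ of depth less
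than $k$. For large $n$ we have $b_n=_kb$. By Theorem~\ref{thm:std},
there is then a sweep $X_{k,n}$ over $\Pi$ with
$a_n\cdot X_{k,n}=_kb$. By the claim, infinitely many of these sweeps
have the same shape. Apply Lemma~\ref{lem:lift}(iii) to each step of
that shape in turn, along the corresponding subsequence of the $a_n$.
We obtain a sweep $X_k$ over $\Pi$ that applies to $a$ and satisfies
$a\cdot X_k=_kb$.

By Lemma~\ref{lem:decode}(ii), $X_{k+1}$ consists of $X_k$ followed by
a $k$-deep reduction. The union $X$ of the $X_k$ is therefore a
reduction, and $a\cdot X=b$.
\end{proof}

\begin{corollary}[limits are least upper bounds]\label{cor:limit}
Let $S$ have limit length. If $S'\lesssim T$ for every proper initial
segment $S'$ of $S$, then $S\lesssim T$.
\end{corollary}
\begin{proof}
Let $s$ be the source. Choose proper initial segments $S_n$ after
which $S$ is $n$-deep. Then $s\cdot S=\lim_ns\cdot S_n$, and
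Theorem~\ref{thm:closed} applies with $b_n=s\cdot T$.
\end{proof}

\section{Permutation vs.\ Projection}\label{sec:proj}

From now on, $\R$ is also \emph{orthogonal}: the patterns of distinct
redexes in a term are disjoint. Then $\R^\sharp$ is orthogonal too.
Indeed, deleting the markers from two overlapping patterns gives an
overlap in $\R$, unless they belong to the same rule at the same
position. In that case their assignments $w$ coincide.

\subsection{Residuals}

Let $\U$ be a set of redexes in $s$, and let $\U/S$ denote the set of
their residuals after $S$. Residuals can be read off from labels. Let
$a$ be the labelling of $s$ that puts $\bullet$ at the roots of the
redexes in $\U$. This marker is copied and erased together with the
node below it. When the redex is contracted, a new marker is inserted
underneath it. Hence $\U/S$ consists of the redexes whose label in
$a\cdot S$ ends in $\bullet$. Proposition~\ref{prop:sound} gives
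\[
S\approx T\implies\U/S=\U/T. \tag{3}
\]

A \emph{development} of $\U$ is a reduction that contracts only
residuals of $\U$. It is \emph{complete} if no residual remains. We
use the following results of Ketema and Simonsen.

\begin{theorem}[\cite{ks11}]\label{thm:dev}
In an orthogonal, fully-extended iCRS, let $\U$ be a set of redexes
that has a complete development. Then:
\begin{enumerate}[(i)]
\item All complete developments of $\U$ have the same target.
\item Every development of $\U$ extends to a complete one.
\item $\U\cup\{v\}$ has a complete development for every redex $v$ of
the same term.
\end{enumerate}
\end{theorem}

Complete developments of $\U$ lift to complete developments of the
corresponding set in $\R^\sharp$. By (i) for $\R^\sharp$ and
Theorem~\ref{thm:equiv}, any two of them are permutation equivalent.

\begin{lemma}[absorption of a step]\label{lem:absorb}
For a step $u$ and a coinitial reduction $T$, we have $u\lesssim T$
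iff $u/T=\emptyset$.
\end{lemma}
\begin{proof}
The ``only if'' direction follows from (3). For the converse, we first
show that for every finite reduction $X$ from the source $s$ there are
a reduction $A$ and a complete development $D$ of $u/X$ with
\[
u;A\approx X;D. \tag{4}
\]
For empty $X$, take $D=u$ and $A$ empty. Suppose that (4) holds and
that $v$ is a further step. By Theorem~\ref{thm:dev}, both $D$ and $v$
extend to complete developments $D;E$ and $v;D'$ of $(u/X)\cup\{v\}$.
These are equivalent, so $u;A;E\approx X;v;D'$. Since $D'$ is a
complete development of $u/(X;v)$, this completes the induction.

Now assume $u/T=\emptyset$. Write $T\approx X_k;J_k$ as in
Theorem~\ref{thm:std}, and choose $A_k,D_k$ for $X_k$ as in (4). A
member of $u/X_k$ of depth less than $k$ would survive $J_k$,
contradicting (3). Hence $D_k$ is $k$-deep, and
\[
(s\cdot u)\cdot A_k=(s\cdot X_k)\cdot D_k=_ks\cdot X_k=_ks\cdot T .
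\]
Theorem~\ref{thm:closed} yields $s\cdot u\sqsubseteq s\cdot T$.
\end{proof}

\begin{theorem}[characterisation by residuals]\label{thm:res}
For coinitial reductions, $S\lesssim T$ iff $u/T'=\emptyset$ whenever
$S=S';u;S''$ with $u$ a step and $T\approx S';T'$.
\end{theorem}
\begin{proof}
If $S\lesssim T$, then $S';u\lesssim S';T'$. Cancellation gives
$u\lesssim T'$, so $u/T'=\emptyset$. Conversely, assume the condition.
We show by transfinite induction that every initial segment $S'$ of
$S$ satisfies $S'\lesssim T$. The empty segment is trivial, the
successor case is Lemma~\ref{lem:absorb}, and the limit case is
Corollary~\ref{cor:limit}.
\end{proof}

\begin{corollary}\label{cor:join}
Let $u$ be a step, $C$ a coinitial reduction, and $D$ a complete
development of $u/C$. Then $C;D$ is a least upper bound of $u$ and $C$
with respect to $\lesssim$.
\end{corollary}
\begin{proof}
It is an upper bound by Lemma~\ref{lem:absorb}. Every upper bound is
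equivalent to some $C;T$ with $(u/C)/T=\emptyset$. Suppose that
$D=D';v;D''$ and $T\approx D';T'$. Then $v\in(u/C)/D'$, so
$v/T'\subseteq(u/C)/T=\emptyset$ by (3). Thus $D\lesssim T$ by
Theorem~\ref{thm:res}.
\end{proof}

\subsection{Tiling Diagrams}

Projections of transfinite reductions are defined by means of the
following diagrams; cf.\ \cite[Ch.~12]{terese} and \cite{ks09}.

\begin{definition}[tiling diagram]
Let $S=(u_\gamma)_{\gamma<\alpha}$ and $T=(v_\delta)_{\delta<\beta}$
be reductions from $s$. A \emph{tiling diagram} consists of terms
$s_{\gamma,\delta}$ for $\gamma\le\alpha$ and $\delta\le\beta$,
horizontal edges $s_{\gamma,\delta}\red s_{\gamma+1,\delta}$, and
vertical edges $s_{\gamma,\delta}\red s_{\gamma,\delta+1}$, such that
the following hold.
\begin{enumerate}[(i)]
\item The edges along each row and each column concatenate to
reductions $R_{\gamma,\delta}\colon s_{0,\delta}\red s_{\gamma,\delta}$
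and $C_{\gamma,\delta}\colon s_{\gamma,0}\red s_{\gamma,\delta}$, with
$R_{\alpha,0}=S$ and $C_{0,\beta}=T$.
\item The horizontal edge from $s_{\gamma,\delta}$ is a complete
development of $u_\gamma/C_{\gamma,\delta}$. The vertical edge is a
complete development of $v_\delta/R_{\gamma,\delta}$.
\end{enumerate}
The \emph{projections} are $S/T=R_{\alpha,\beta}$ and
$T/S=C_{\alpha,\beta}$.
\end{definition}

\begin{theorem}[tiling diagrams are pushouts]\label{thm:tiling}
Suppose that $S$ and $T$ have a tiling diagram. Then:
\begin{enumerate}[(i)]
\item $S;(T/S)\approx T;(S/T)$.
\item If $S;V\approx T;W$, then there is a reduction $Y$, unique up to
$\approx$, with $V\approx(T/S);Y$ and $W\approx(S/T);Y$.
\item $S\lesssim T$ iff $S/T$ is empty. Hence $S\approx T$ iff both
projections are empty.
\end{enumerate}
\end{theorem}
\begin{proof}
Define the labelled terms
\[
x_\gamma=s\cdot R_{\gamma,0},\qquad
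y_\delta=s\cdot C_{0,\delta},\qquad
a_{\gamma,\delta}=y_\delta\cdot R_{\gamma,\delta},\qquad
b_{\gamma,\delta}=x_\gamma\cdot C_{\gamma,\delta}.
\]
We show by well-founded induction on $(\gamma,\delta)$ that each of
$a_{\gamma,\delta}$ and $b_{\gamma,\delta}$ is a least upper bound of
$x_\gamma$ and $y_\delta$ with respect to $\sqsubseteq$. They are then
equal, by antisymmetry. Since the situation is symmetric, it suffices
to treat $a_{\gamma,\delta}$.

For $\gamma=0$ we have $x_0=s$ and $a_{0,\delta}=y_\delta$, so the
claim is trivial.

Let $\gamma=\eta+1$. By the induction hypothesis,
$a_{\eta,\delta}=x_\eta\cdot C_{\eta,\delta}$. Moreover,
$a_{\gamma,\delta}$ is obtained from this term by a complete
development of $u_\eta/C_{\eta,\delta}$. By Corollary~\ref{cor:join},
$a_{\gamma,\delta}$ is thus the least upper bound of
$x_\gamma=x_\eta\cdot u_\eta$ and $a_{\eta,\delta}$. The claim
follows, because $a_{\eta,\delta}$ is the least upper bound of
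$x_\eta$ and $y_\delta$, and $x_\eta\sqsubseteq x_\gamma$.

Let $\gamma$ be a limit ordinal. Choose $\eta_n<\gamma$ such that both
$R_{\gamma,0}$ and $R_{\gamma,\delta}$ are $n$-deep from column
$\eta_n$ onwards. Then $x_\gamma=\lim_nx_{\eta_n}$ and
$a_{\gamma,\delta}=\lim_na_{\eta_n,\delta}$. Since
$x_{\eta_n}\sqsubseteq a_{\eta_n,\delta}$, Theorem~\ref{thm:closed}
gives $x_\gamma\sqsubseteq a_{\gamma,\delta}$. We also have
$y_\delta\sqsubseteq a_{\gamma,\delta}$ by definition. If $z$ is any
upper bound of $x_\gamma$ and $y_\delta$, then
$a_{\eta_n,\delta}\sqsubseteq z$ for all $n$ by the induction
hypothesis. A second application of Theorem~\ref{thm:closed} gives
$a_{\gamma,\delta}\sqsubseteq z$. This completes the induction.

The case $(\alpha,\beta)$ gives (i) by Theorem~\ref{thm:equiv}, and
shows that $T;(S/T)$ is a least upper bound of $S$ and $T$. Part (ii)
follows by cancellation. Finally, $S\lesssim T$ iff this least upper
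bound is equivalent to $T$. By Proposition~\ref{prop:cancel}, that is
the case iff $S/T$ is empty.
\end{proof}

The existence of the diagram has to be assumed in
Theorem~\ref{thm:tiling}, even for equivalent reductions.

\begin{example}
Extend the non-confluent system $A(Z)\to Z$, $B(Z)\to Z$ of Kennaway
et al.~\cite{kksv95} by the rule $f(Z)\to c$, and let $t=A(B(t))$. The
reductions
\[
f(t)\red f(A^\omega)\to c\qquad\text{and}\qquad
f(t)\red f(B^\omega)\to c
\]
have the same labelled target, so they are equivalent. A tiling
diagram would contain a common reduct of $f(A^\omega)$ and
$f(B^\omega)$ reached by the first two rules alone. There is no such
term. Theorems~\ref{thm:equiv} and~\ref{thm:res} still apply.
\end{example}

\section{Discussion}

We have shown that permutation, standardisation and labelling define
the same equivalence on strongly convergent reductions in every
left-linear, fully-extended iCRS. In orthogonal systems, this
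equivalence is also characterised by residuals, and it agrees with
projection equivalence wherever the projections are defined.

Neither of the two standing hypotheses can be dropped from
Theorem~\ref{thm:std}, as the familiar counterexamples to compression
show. With the rules $f(Z,Z)\to c$, $d\to g(d)$ and $e\to g(e)$, the
term $f(d,e)$ reduces to $c$, but only in more than $\omega$ steps.
The same holds for $f([x]h(x))$ under the rules $f([x]Z)\to c$ and
$h(Z)\to g(h(Z))$, the first of which is not fully-extended. In both
cases there is no standard reduction to $c$.

All our proofs rely on the finiteness of labels. Reductions that
contract infinitely often at a single position would produce infinite
labels. Weak convergence and partial order convergence admit such
reductions, and our results do not cover them.

\begin{thebibliography}{99}

\bibitem{boudol}
G.~Boudol.
Computational semantics of term rewriting systems.
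In \emph{Algebraic Methods in Semantics}. Cambridge University Press, 1985.

\bibitem{bruggink}
H.J.S. Bruggink.
\emph{Equivalence of Reductions in Higher-Order Rewriting}.
PhD thesis, Utrecht University, 2008.

\bibitem{cs}
R.~Cerda and A.~Saurin.
Compression for coinductive rewriting and the cut-elimination of
non-wellfounded proofs.
In \emph{MFCS 2026}, volume 386 of \emph{LIPIcs}, article 21, 2026.

\bibitem{ehhps}
J.~Endrullis, H.H. Hansen, D.~Hendriks, A.~Polonsky, and A.~Silva.
Coinductive foundations of infinitary rewriting and infinitary
equational logic.
\emph{Logical Methods in Computer Science}, 14(1), 2018.

\bibitem{ep}
J.~Endrullis and A.~Polonsky.
Infinitary rewriting coinductively.
In \emph{TYPES 2011}, volume 19 of \emph{LIPIcs}, 2013.

\bibitem{huetlevy}
G.~Huet and J.-J. L\'evy.
Computations in orthogonal rewriting systems, I and II.
In \emph{Computational Logic: Essays in Honor of Alan Robinson}.
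MIT Press, 1991.

\bibitem{kksv95}
R.~Kennaway, J.W. Klop, M.R. Sleep, and F.-J. de~Vries.
Transfinite reductions in orthogonal term rewriting systems.
\emph{Information and Computation}, 119(1):18--38, 1995.

\bibitem{kksv97}
R.~Kennaway, J.W. Klop, M.R. Sleep, and F.-J. de~Vries.
Infinitary lambda calculus.
\emph{Theoretical Computer Science}, 175(1):93--125, 1997.

\bibitem{ketema}
J.~Ketema.
Reinterpreting compression in infinitary rewriting.
In \emph{RTA 2012}, volume 15 of \emph{LIPIcs}, pages 209--224, 2012.

\bibitem{ks09}
J.~Ketema and J.G. Simonsen.
Infinitary combinatory reduction systems: Confluence.
\emph{Logical Methods in Computer Science}, 5(4), 2009.
arXiv:0910.4081.

\bibitem{ks10}
J.~Ketema and J.G. Simonsen.
Infinitary combinatory reduction systems: Normalising reduction strategies.
\emph{Logical Methods in Computer Science}, 6(1), 2010.
arXiv:0912.4947.

\bibitem{ks11}
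J.~Ketema and J.G. Simonsen.
Infinitary combinatory reduction systems.
\emph{Information and Computation}, 209(6):893--926, 2011.

\bibitem{klop}
J.W. Klop.
\emph{Combinatory Reduction Systems}.
PhD thesis, Utrecht University, 1980.

\bibitem{levy}
J.-J. L\'evy.
\emph{R\'eductions correctes et optimales dans le lambda-calcul}.
Th\`ese d'\'Etat, Universit\'e Paris VII, 1978.

\bibitem{lrv14}
C.~Lombardi, A.~R\'ios, and R.~de~Vrijer.
Proof terms for infinitary rewriting.
In \emph{RTA-TLCA 2014}, volume 8560 of \emph{LNCS}. Springer, 2014.
See also arXiv:1402.2245.

\bibitem{lrv16}
C.~Lombardi, A.~R\'ios, and R.~de~Vrijer.
Projections for infinitary rewriting.
arXiv:1605.07808, 2016.

\bibitem{mellies}
P.-A. Melli\`es.
Axiomatic rewriting theory I: A diagrammatic standardization theorem.
In \emph{Processes, Terms and Cycles}, volume 3838 of \emph{LNCS}.
Springer, 2005.

\bibitem{terese}
Terese.
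\emph{Term Rewriting Systems}. Cambridge University Press, 2003.
Chapter~8 by V.~van Oostrom and R.~de~Vrijer; Chapter~12 by
R.~Kennaway and F.-J. de~Vries.

\end{thebibliography}
\end{document}
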